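\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm,textheight=22cm,centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tmu}{\tilde\mu}
\newcommand{\ho}{\mathrm{hom}}

\title[Ground states at the critical mass on periodic graphs]{Ground states at the critical mass for the NLS equation with combined nonlinearity on periodic metric graphs of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

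\begin{document}

\begin{abstract}
We describe the set of masses for which the NLS energy with two powers $2<q<p\le 6$ has a ground state on a $\Z^d$-periodic metric graph, for every $d\ge1$ and either sign of the lower order term. For $d\ge2$, ground states exist at the critical mass also for the exponent $2+4/d$; this was open even on the square grid. The reason is that, on every such graph, each sharp $d$-dimensional Gagliardo--Nirenberg or Sobolev constant is strictly larger than its homogenized value, and is attained.

One value of the mass, for the pure quintic energy, is not decided by the general theorem. We show that this borderline case occurs on graphs with no terminal point and no cycle covering, both with and without ground states.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the minimization of the energy
\[
E(u)=E_{p,q,\alpha}(u):=\frac12\|u'\|_2^2-\frac1p\|u\|_p^p-\frac\alpha q\|u\|_q^q,\qquad 2<q<p\le6,\quad \alpha\in\R,
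\]
on the set $H^1_\mu(\cG):=\{u\in H^1(\cG):\|u\|_2^2=\mu\}$. Here $\cG$ is a \emph{$d$-periodic} metric graph: it is connected, its edges are bounded, and $\Z^d$ acts on it freely by automorphisms $x\mapsto g+x$, with finitely many orbits of edges. Functions in $H^1(\cG)$ are real valued and continuous at the vertices. We denote the infimum by $\cE(\mu)=\cE_{p,q,\alpha}(\mu)$ and call the minimizers \emph{ground states}. When $\alpha=0$ we write $E_p$ and $\cE_p$.

Two exponents govern the problem. The first is $6$, the $L^2$-critical power of a single edge. It comes with the mass
\[
\tmu:=\begin{cases}\mu_{\R^+}=\sqrt3\,\pi/4&\text{if $\cG$ has a terminal point (a vertex of degree $1$),}\\ \mu_\R=\sqrt3\,\pi/2&\text{otherwise.}\end{cases}
\]
The second is $\bar p:=2+4/d$, the $L^2$-critical power of $\R^d$. For $r\in[\bar p,6]$ let $K_{r,\cG}$ be the best constant in
\begin{equation}\label{inter}
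\|u\|_r^r\le K_{r,\cG}\|u\|_2^{r-2}\|u'\|_2^2,\qquad\text{and let}\qquad \mu_{r,\cG}:=\Big(\frac{r}{2K_{r,\cG}}\Big)^{\frac2{r-2}} .
\end{equation}
Thus $\cE_r(\mu)<0$ exactly when $\mu>\mu_{r,\cG}$.

Let us recall what is known. The homogeneous problem was treated in \cite{D19} for $d=1$, and in \cite{ADST,ADR,AD} for the square, hexagonal and cubic grids. The continuum of critical exponents in \eqref{inter}, called dimensional crossover, was discovered in \cite{ADST}. Combined nonlinearities were studied in \cite{PS} on graphs with finitely many edges, and by Soave and Villata \cite{SV} on general $1$- and $2$-periodic graphs. For $d=2$, $\alpha>0$ and $q\ge4$, \cite[Theorem 1.5]{SV} gives a threshold mass separating non-existence from existence, and a ground state at the threshold if $q>4$. Three questions are left open in \cite{SV}.
\begin{itemize}
\item[(Q1)] For $d=2$, $\alpha>0$ and $q=4$, is there a ground state at the threshold?
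\item[(Q2)] For $d=2$, does $E_4$ have a ground state of mass $\mu_{4,\cG}$? On the square grid this goes back to \cite{ADST}, and the case is still left out in \cite{BCDT}.
\item[(Q3)] Suppose that $\cG$ has no terminal point and no cycle covering, the latter meaning that the removal of some edge produces a compact component. Can $\mu_{6,\cG}=\mu_\R$ hold? If so, can $E_6$ have a ground state?
\end{itemize}
We answer all three, and we remove the restriction $d\le2$.

\medskip
\noindent\textbf{Main results on ground states.} Set
\[
\mu_*:=\inf\{\mu>0:\cE(\mu)<0\},\qquad \cM:=\{\mu>0:\text{ there is a ground state of mass }\mu\}.
\]

\begin{theorem}\label{main}
Let $\cG$ be $d$-periodic, $d\ge1$, and let $2<q<p\le6$, $\alpha\in\R$. Then $\mu_*<\infty$, $\cE(\mu)=0$ for $0<\mu\le\mu_*$, and $\cE(\mu)<0$ for $\mu>\mu_*$. We have $\mu_*=0$ if and only if either $\alpha>0$ and $q<\bar p$, or $\alpha=0$ and $p<\bar p$. Moreover:
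\begin{enumerate}
\item If $p<6$, then $\cM=\{\mu>0:\mu\ge\mu_*\}$.
\item If $p=6$ and $\alpha>0$, then $\mu_*<\tmu$ and $\cM=\{\mu>0:\mu_*\le\mu<\tmu\}$.
\item If $p=6$ and $\alpha\le0$, then $\mu_*\le\tmu$. There is $\bar\alpha=\bar\alpha(q,\cG)\in(-\infty,0]$, negative if and only if $\mu_{6,\cG}<\tmu$, such that
\[
\cM=\emptyset\ \text{ if }\alpha<\bar\alpha,\qquad \cM=[\mu_*,\tmu]\ \text{ if }\bar\alpha\le\alpha\text{ and }\bar\alpha<0,\qquad \cM\subset\{\tmu\}\ \text{ if }\alpha=\bar\alpha=0 .
\]
\end{enumerate}
\end{theorem}

In particular, (Q1) and (Q2) have a positive answer on every $2$-periodic graph. The statements for $\alpha<0$ are essentially those of \cite[Theorem 1.9]{SV}, expressed in terms of the mass, and are included to complete the picture.

Theorem \ref{main} leaves only one case undecided: $p=6$, $\alpha=0$ and $\mu=\mu_{6,\cG}=\tmu$. The next result shows that the topology of the graph cannot decide it, and answers (Q3). Take the cubic grid with vertex set $\Z^d$ and unit edges, and replace each edge with four parallel copies. To each lattice vertex attach an edge of length $\ell$, the \emph{stem}, whose other endpoint carries three loops of length $1$. The resulting graph $\cG_\ell$ is $d$-periodic, with no terminal point and no cycle covering.

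\begin{theorem}\label{flower}
Let $d\ge1$.
\begin{enumerate}
\item If $\ell\le10^{-4}$, then $\mu_{6,\cG_\ell}=\mu_\R$ and $E_6$ has no ground state on $\cG_\ell$, whatever the mass.
\item If $\ell$ is large, then $\mu_{6,\cG_\ell}<\mu_\R$.
\item There is $\ell_*$ such that $\mu_{6,\cG_{\ell_*}}=\mu_\R$ and $E_6$ has a ground state of mass $\mu_\R$ on $\cG_{\ell_*}$.
\end{enumerate}
\end{theorem}

\medskip
\noindent\textbf{Main results on sharp constants.} The difficulty in (Q1) and (Q2) is that a sequence which spreads over the graph may keep the quotient in \eqref{inter} away from zero when $r=\bar p$. We compute the best value that such a sequence can reach, and show that it is never optimal.

Let $\cK:=\cG/\Z^d$ be the compact quotient graph, and let $L$ be its total length. The homogenized matrix $A$ is the symmetric matrix defined by
\[
A\xi\cdot\xi=\min\Big\{\int_\cK|f'|^2dx:\ f\in H^1_{\rm loc}(\cG),\ f(g+x)=f(x)+\xi\cdot g\ \text{ for all }g\in\Z^d\Big\}.
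\]
We call $r\in(2,\infty)$ \emph{admissible} if $\theta:=d(\frac12-\frac1r)\le1$. For such $r$ we set
\[
W_r(u):=\frac{\|u\|_r}{\|u\|_2^{1-\theta}\|u'\|_2^{\theta}},\qquad S_{r,\cG}:=\sup_{H^1(\cG)\setminus\{0\}}W_r,\qquad S_r^\ho:=\Big(\frac{L^{d-2}}{\det A}\Big)^{\frac{\theta}{2d}}S_{r,\R^d},
\]
where $S_{r,\R^d}$ is the corresponding Euclidean constant. Note that $K_{\bar p,\cG}=S_{\bar p,\cG}^{\bar p}$. Accordingly, we write $K^\ho:=(S^\ho_{\bar p})^{\bar p}$.

\begin{theorem}\label{GN}
Let $\cG$ be $d$-periodic with $d\ge2$, and let $r$ be admissible. Then
\[
S_r^\ho<S_{r,\cG}<\infty .
\]
The constant $S_{r,\cG}$ is attained: in $H^1(\cG)$ if $\theta<1$, and in $\mathcal D:=\{u\in H^1_{\rm loc}(\cG):u\in L^r,\ u'\in L^2\}$ in the Sobolev case $\theta=1$.
\end{theorem}

\begin{corollary}\label{cor}
Let $d\ge2$, and let $Q\in H^1(\R^d)$ be the positive radial solution of $-\Delta Q+Q=Q^{\bar p-1}$. Then
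\[
\mu_{\bar p,\cG}<L^{1-\frac d2}\sqrt{\det A}\;\|Q\|_{L^2(\R^d)}^2 .
\]
If $\alpha>0$ and $q\ge\bar p$, then $\mu_*<\alpha^{-2/(q-2)}\mu_{q,\cG}$.
\end{corollary}

For $d=2$ and $q=4$, the last inequality was known only in non-strict form \cite[Theorem 1.6]{SV}.

The closest results to Theorem \ref{GN} concern cubic grids, where $L=d$ and $A=I$. Dovetta \cite[Theorem 2.5, Proposition 2.6]{D24} proved that $S_{r,\cG}\ge S_r^\ho$ for $\theta<1$. He also showed that, for $r\le\bar p$, an optimizer exists as soon as some function has $W_r\ge S^\ho_r$. For $d\ge3$, He and Ji \cite{HJ} proved attainment at and near the Sobolev exponent on cubic lattices, through a strict comparison with the Euclidean constant, and extended this to cubic metric grids. Theorem \ref{GN} covers every periodic graph and every admissible exponent.

\begin{remark}
Theorem \ref{GN} contradicts the second part of \cite[Theorem 2.5]{D24}. That statement asserts, on cubic grids and for $\theta<1$, that $S_{r,\cG}=S_r^\ho$ for $r\ge\bar p$ and that there is no optimizer for $r>\bar p$. The failure of the equality can be checked by hand. On the square grid, let $u$ be affine on each edge, equal to $1$ at the origin, to $1/4$ at its four neighbours, and to $0$ at all other vertices. Then $\|u\|_2^2=2$, $\|u'\|_2^2=3$ and $\|u\|_4^4=43/40$. Hence $K_{4,\cG}\ge43/240>0.179$, whereas $K^\ho=K_{4,\R^2}\approx0.171$ by \cite{W}. No result of \cite{D24} is used below.
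\end{remark}

The proof of Theorem \ref{GN} uses harmonic coordinates, as in Kotani and Sunada \cite{KS}, and the Bloch wave approach to homogenization \cite{CV}. The strict inequality comes from a second order corrector. It is a nonlinear counterpart of the sign property of the Burnett coefficients in periodic media \cite{COV}. On a graph the gain never degenerates, because each edge sees a single direction of $\R^d$.

\medskip
\noindent\textbf{Structure of the paper and notation.} Section \ref{sec:pre} contains the general tools. Theorems \ref{GN} and \ref{flower} are proved in Section \ref{sec:hom}. Theorem \ref{main} is proved in Section \ref{sec:foc} for $\alpha\ge0$, and in Section \ref{sec:def} for $\alpha<0$. We write $\|\cdot\|_r$ for $L^r$ norms, and $C$ for positive constants that may change from line to line.

\section{Preliminaries}\label{sec:pre}

\subsection{Harmonic coordinates}
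We orient the edges in a $\Z^d$-invariant way, and identify periodic functions on $\cG$ with functions on $\cK$. Choose an edgewise affine continuous map $X_0:\cG\to\R^d$ with $X_0(g+x)=g+X_0(x)$. Let $X:=X_0+\varphi_0$, where $\varphi_0$ minimizes $\int_\cK|X_0'+\varphi'|^2$ over $\varphi\in H^1(\cK;\R^d)$. Then $X$ is affine on each edge, and
\begin{equation}\label{harm}
X(g+x)=g+X(x),\qquad \int_\cK X'\varphi'\,dx=0\quad\forall\varphi\in H^1(\cK),\qquad A=\int_\cK X'\otimes X'\,dx .
\end{equation}
The matrix $A$ is positive definite. Indeed, if $\xi\cdot X'\equiv0$ then $\xi\cdot X$ is constant, so that $\xi\cdot g=0$ for every $g$. By the change of variables $U(y)=V(A^{-1/2}y)$, the number $S_r^\ho$ is the best constant in
\begin{equation}\label{homGN}
\Big(L\int_{\R^d}|U|^r\Big)^{\frac1r}\le S_r^\ho\Big(L\int_{\R^d}U^2\Big)^{\frac{1-\theta}2}\Big(\int_{\R^d}A\nabla U\cdot\nabla U\Big)^{\frac\theta2}.
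\end{equation}

Since $\int_\cG F=\int_\cK\sum_gF(g+x)\,dx$, every continuous $f\ge0$ on $\R^d$ satisfies
\begin{equation}\label{aver}
\int_{[0,1]^d}\int_\cG f(X(x)+y)\,dx\,dy=L\int_{\R^d}f .
\end{equation}

\begin{lemma}\label{poisson}
Let $h\in L^\infty(\cK)$, and let $f\in C^\infty(\R^d)$ be integrable together with all its derivatives. Then
\[
\eps^d\int_\cG h\,f(\eps X)\,dx=\int_\cK h\int_{\R^d}f+O(\eps^3)\qquad\text{as }\eps\to0 .
\]
\end{lemma}

\begin{proof}
The Fourier transform of $f$ decays faster than any power. By Poisson's summation formula, $\eps^d\sum_gf(\eps(y+g))=\int f+O(\eps^3)$ uniformly in $y$. Take $y=X(x)$, multiply by $h(x)$ and integrate over $\cK$.
\end{proof}

\subsection{One-dimensional inequalities}
Every $u\in H^1(\cG)$ tends to zero at infinity. Integration along an infinite path gives, for $r>2$,
\begin{equation}\label{1d}
\|u\|_\infty^2\le2\|u\|_2\|u'\|_2,\qquad \|u\|_r\le C\|u\|_2^{\frac12+\frac1r}\|u'\|_2^{\frac12-\frac1r}.
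\end{equation}
On the real line we have the sharp inequality (see e.g. \cite{AST17})
\begin{equation}\label{line}
\|v\|_6^6\le3\big(\|v\|_2^2/\mu_\R\big)^2\|v'\|_2^2 .
\end{equation}
Equality holds only for multiples of translations and dilations of $\phi(x)=\operatorname{sech}^{1/2}(2x/\sqrt3)$, which has mass $\mu_\R$ and zero energy. The same inequality holds on $\R^+$ with $\mu_{\R^+}$ in place of $\mu_\R$.

We use the P\'olya--Szeg\H{o} inequalities of \cite[Proposition 3.1]{AST15}. For $0\le u\in H^1(\cG)$, the decreasing rearrangement on $\R^+$ does not increase $\|u'\|_2$. If $\hat u$ is the symmetric decreasing rearrangement on $\R$, and almost every level in $(b,\max u)$ has at least two preimages under $u$, then
\begin{equation}\label{PS}
\int_{\{\hat u>b\}}|\hat u'|^2\le\int_{\{u>b\}}|u'|^2 .
\end{equation}
(Apply the cited result to the compactly supported functions $(u-t)_+$ and let $t\downarrow b$.)

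The next lemma is a variant of \cite[Lemma 4.4]{AST17}. We include a proof for periodic graphs.

\begin{lemma}\label{mod}
There is $C=C(\cG)$ such that, for every $\mu\le\tmu$ and $u\in H^1_\mu(\cG)$, there is $\vartheta\in[0,\mu]$ with
\[
\|u\|_6^6\le3\Big(\frac{\mu-\vartheta}{\tmu}\Big)^2\|u'\|_2^2+C\vartheta^{1/3}.
\]
\end{lemma}

\begin{proof}
We may assume $u\ge0$. If $\cG$ has a terminal point, rearrange on $\R^+$ and take $\vartheta=0$.

Otherwise, let $10a$ be the length of the shortest edge. Two paths of length $5a$, disjoint except at their endpoints, start from a maximum point of $u$. If $\hat u(2a)<t<\max u$, then $|\{u>t\}|\le4a$, so each path meets the level $t$ at an interior point. By \eqref{PS}, $\int_{-2a}^{2a}|\hat u'|^2\le\|u'\|_2^2$.

Let $\omega$ be the even continuous function which equals $0$ on $[0,a]$, equals $\pi/2$ on $[2a,\infty)$, and is affine on $[a,2a]$. Set
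\[
v:=\hat u\cos\omega,\qquad\vartheta:=\int_\R\hat u^2\sin^2\omega,\qquad J:=\int_{|x|>a}\hat u^2 .
\]
On $\{|x|>a\}$ we have $\hat u^2\le\mu/(2a)$, and on $[-2a,2a]$ we have $|v'|^2\le|\hat u'|^2+|\omega'|^2\hat u^2$. Therefore
\[
\|v\|_2^2=\mu-\vartheta,\qquad\|v'\|_2^2\le\|u'\|_2^2+CJ,\qquad\|u\|_6^6\le\|v\|_6^6+CJ .
\]
Splitting $J$ at $|x|=a(1+\tau)$ gives $J\le\mu\tau+\vartheta\tau^{-2}$ for every $\tau\in(0,1]$. Hence $J\le2\mu^{2/3}\vartheta^{1/3}$, and it remains to apply \eqref{line} to $v$.
\end{proof}

\begin{lemma}\label{bound}
\textup{(a)} If $p<6$ or $\mu<\tmu$, then $\cE(\mu)>-\infty$, and every sequence with $\|u_n\|_2^2\to\mu$ and $\sup_nE(u_n)<\infty$ is bounded in $H^1(\cG)$.

\textup{(b)} We have $\cE_6(\tmu)>-\infty$, and every sequence in $H^1_{\tmu}(\cG)$ with $\sup_nE_6(u_n)<0$ is bounded in $H^1(\cG)$.
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{1d} and Lemma \ref{mod}. At mass $\tmu$, Lemma \ref{mod} gives $E_6(u)\ge\frac{\vartheta}{2\tmu}\|u'\|_2^2-C\vartheta^{1/3}$. In particular, $\vartheta$ is bounded away from $0$ along a sequence as in (b), and the claim follows.
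\end{proof}

\subsection{The energy level and compactness}
The arguments of this subsection are standard, cf. \cite{ADST,PS,SV}. Comparing term by term, for either sign of $\alpha$ we have
\begin{equation}\label{scal}
E(tu)<t^qE(u)\qquad\text{for }t>1,\ u\ne0 .
\end{equation}

\begin{lemma}\label{level}
\textup{(a)} We have $\mu_*<\infty$, $\cE=0$ on $(0,\mu_*]$, $\cE<0$ on $(\mu_*,\infty)$, and $\cM\subset[\mu_*,\infty)$.

\textup{(b)} If $\alpha>0$ and $q<\bar p$, or if $\alpha=0$ and $p<\bar p$, then $\mu_*=0$.

\textup{(c)} Let $p=6$. Then $\cE(\mu)=-\infty$ if $\mu>\tmu$, and also if $\mu=\tmu$ and $\alpha>0$. Hence $\mu_*\le\tmu$, with strict inequality if $\alpha>0$.
\end{lemma}

\begin{proof}
Let $u_\eps$ be the positive multiple of $e^{-|\eps X|^2}$ with mass $\mu$. By Lemma \ref{poisson}, $\|u_\eps'\|_2^2\asymp\eps^2$ and $\|u_\eps\|_r^r\asymp\eps^{d(r-2)/2}$. This gives $\cE\le0$ and (b).

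Large multiples of a nonzero function have negative energy, so $\mu_*<\infty$. If $u\ne0$ and $E(u)\le0$, then \eqref{scal} shows that $\cE$ is negative at all masses larger than $\|u\|_2^2$. If $E(u)<0$, then by continuity $\cE$ is also negative at slightly smaller masses. This proves (a).

For (c), centre $\sqrt\lambda\,\phi(\lambda\,\cdot)$ at a terminal point if there is one, and at the midpoint of an edge otherwise. Multiply it by a fixed cutoff, supported in that edge and equal to $1$ near the centre, and normalize the mass to $\mu$. Since $\phi$ decays exponentially, as $\lambda\to\infty$ the resulting functions satisfy $E_6=-\kappa\lambda^2+o(1)$ and $\|\cdot\|_q^q\asymp\lambda^{q/2-1}=o(\lambda^2)$. Here $\kappa>0$ if $\mu>\tmu$, and $\kappa=0$ if $\mu=\tmu$.
\end{proof}

\begin{lemma}\label{comp}
Let $\{u_n\}$ be bounded in $H^1(\cG)$, with $\|u_n\|_2^2\to\mu>0$ and $\limsup_nE(u_n)\le\cE(\mu)$. If $\|u_n\|_\infty\not\to0$, then $\mu\in\cM$. In particular, $\mu\in\cM$ whenever $-\infty<\cE(\mu)<0$.
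\end{lemma}

\begin{proof}
After a translation and up to a subsequence, $u_n\to u\ne0$ weakly and locally uniformly. Let $m:=\|u\|_2^2/\mu\in(0,1]$ and $v_n:=u_n-u$. Then $\|v_n\|_2^2\to(1-m)\mu$, and $E(u_n)=E(u)+E(v_n)+o(1)$ by the Brezis--Lieb lemma \cite{BL}.

If $m<1$, then \eqref{scal} gives $E(u)>m^{q/2}\cE(\mu)$ and $\liminf_nE(v_n)\ge(1-m)^{q/2}\cE(\mu)$. As $\cE(\mu)$ is finite and nonpositive, we obtain
\[
\cE(\mu)>\big(m^{q/2}+(1-m)^{q/2}\big)\cE(\mu)\ge\cE(\mu),
\]
which is absurd. So $m=1$, $u_n\to u$ in $L^r$ for every $r\ge2$, and $u$ is a ground state.

If $-\infty<\cE(\mu)<0$, minimizing sequences are bounded by Lemmas \ref{bound} and \ref{level}(c); note that $E_6\le E_{6,q,\alpha}$ for $\alpha\le0$. They cannot tend to $0$ uniformly, since that would give $\liminf_nE(u_n)\ge0$.
\end{proof}

\section{The homogeneous problem on periodic graphs}\label{sec:hom}

\subsection{An asymptotically sharp inequality}

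\begin{proposition}\label{AB}
Let $d\ge1$ and let $r$ be admissible. For every $\eta>0$ there is $C_\eta$ such that, for all $u\in H^1(\cG)$,
\[
\|u\|_r\le(1+\eta)S_r^\ho\|u\|_2^{1-\theta}\|u'\|_2^\theta+C_\eta\min\{\|u\|_\infty,\|u'\|_2\}^{1-\frac2r}\|u'\|_2^{\frac2r}.
\]
\end{proposition}

\begin{proof}
By density we may assume that $u$ has compact support. Let $\mathbb T:=[-\pi,\pi]^d$, with the measure $d\sigma:=(2\pi)^{-d}d\xi$, and let $\|\cdot\|_\cK$ be the norm of $L^2(\cK;\mathbb C)$. The Bloch transform
\[
u\mapsto\Phi_\xi(x):=\sum_{g\in\Z^d}u(g+x)\,e^{-i\xi\cdot X(g+x)}
\]
is unitary from $L^2(\cG;\mathbb C)$ onto $L^2(\mathbb T;L^2(\cK;\mathbb C))$, by Parseval's identity. Its inverse is $u(x)=\int_{\mathbb T}\Phi_\xi(x)e^{i\xi\cdot X(x)}d\sigma$. The transform of $u'$ is $D_\xi\Phi_\xi$, where $D_\xi:=\frac d{dx}+i\,\xi\cdot X'$.

\emph{Step 1: estimates at fixed $\xi$.} Write $\Phi_\xi=c(\xi)+w_\xi$, where
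\[
c(\xi):=\frac1L\int_\cK\Phi_\xi=\frac1L\int_\cG u\,e^{-i\xi\cdot X}.
\]
Then $D_\xi\Phi_\xi=w_\xi'+ic\,\xi\cdot X'+i(\xi\cdot X')w_\xi$. The first two terms are orthogonal by \eqref{harm}. The third has norm at most $C_0|\xi|\,\|w_\xi'\|_\cK$, by the Poincar\'e inequality on $\cK$. Hence
\begin{equation}\label{low}
\|D_\xi\Phi_\xi\|_\cK\ge(1-C_0|\xi|)\big(\|w_\xi'\|_\cK^2+|c(\xi)|^2A\xi\cdot\xi\big)^{1/2}.
\end{equation}
Fix $\delta\in(0,1)$ with $(1-C_0\delta)^{-1}\in(1,\min\{2,1+\eta\}]$. There is $C_\delta$ such that
\begin{equation}\label{high}
\|\Phi\|_\cK\le C_\delta\|D_\xi\Phi\|_\cK\qquad\text{for all }\Phi\in H^1(\cK;\mathbb C)\text{ and }\xi\in\mathbb T\text{ with }|\xi|\ge\delta/2 .
\end{equation}
Otherwise, compactness would give $\xi\in\mathbb T\setminus\{0\}$ and a periodic $\Phi\ne0$ such that $\Phi e^{i\xi\cdot X}$ is constant on $\cG$. This forces $e^{i\xi\cdot g}=1$ for all $g\in\Z^d$, which is impossible.

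\emph{Step 2: a function on $\R^d$.} Let $\chi\in C_c^\infty(B_\delta)$ be even, with $0\le\chi\le1$ and $\chi=1$ on $B_{\delta/2}$. Define the real Schwartz function
\[
U(y):=\int_{\mathbb T}\chi(\xi)c(\xi)e^{i\xi\cdot y}d\sigma=\frac1L\int_\cG u(x)\,\check\chi(y-X(x))\,dx,\qquad\check\chi(y):=\int_{\mathbb T}\chi(\xi)e^{i\xi\cdot y}d\sigma .
\]
Since $\check\chi$ decays rapidly, $\|U\|_\infty\le C_\delta\|u\|_\infty$. By Plancherel's theorem and \eqref{low},
\begin{equation}\label{Uest}
L\int_{\R^d}U^2\le\|u\|_2^2,\qquad\int_{\R^d}A\nabla U\cdot\nabla U=\int_{\mathbb T}\chi^2|c|^2A\xi\cdot\xi\,d\sigma\le\frac{\|u'\|_2^2}{(1-C_0\delta)^2}.
\end{equation}
By \eqref{aver}, there is $y\in[0,1]^d$ such that $v:=U(X+y)$ satisfies $\|v\|_r^r\le L\int|U|^r$. Then \eqref{homGN} and \eqref{Uest} give
\begin{equation}\label{vest}
\|v\|_r\le(1+\eta)S_r^\ho\|u\|_2^{1-\theta}\|u'\|_2^\theta .
\end{equation}

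\emph{Step 3: the remainder $z:=u-v$.} The Bloch transform of $v$ is $\chi(\xi)c(\xi)e^{i\xi\cdot y}$, which is constant on $\cK$. Thus $\|v'\|_2^2=\int_{\mathbb T}\chi^2|c|^2A\xi\cdot\xi\,d\sigma\le4\|u'\|_2^2$.

For $|\xi|\le\delta/2$, the transform of $z$ is $w_\xi+c(\xi)(1-e^{i\xi\cdot y})$. Its norm is at most $C(\|w'_\xi\|_\cK+|\xi||c(\xi)|)\le C\|D_\xi\Phi_\xi\|_\cK$, by \eqref{low}. For $|\xi|\ge\delta/2$, its norm is at most $2\|\Phi_\xi\|_\cK\le2C_\delta\|D_\xi\Phi_\xi\|_\cK$, by \eqref{high}.

Therefore $\|z\|_{H^1}\le C_\delta\|u'\|_2$. By \eqref{1d} and the bound on $\|U\|_\infty$, we get $\|z\|_\infty\le C_\delta\min\{\|u\|_\infty,\|u'\|_2\}$. The conclusion follows from \eqref{vest} and $\|z\|_r\le\|z\|_\infty^{1-2/r}\|z\|_2^{2/r}$.
\end{proof}

For $\|u\|_2=1$, Proposition \ref{AB} and \eqref{1d} read
\begin{equation}\label{two}
W_r(u)\le(1+\eta)S_r^\ho+C_\eta\|u'\|_2^{1-\theta},\qquad W_r(u)\le C\|u'\|_2^{-(d-1)(\frac12-\frac1r)} .
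\end{equation}
Hence $S_{r,\cG}<\infty$. In particular $K_{\bar p,\cG}$ is finite. So is $K_{6,\cG}$, by \eqref{1d}, and H\"older's inequality gives \eqref{inter} for all $r\in[\bar p,6]$.

\begin{lemma}\label{van}
Let $\{u_n\}$ be bounded in $H^1(\cG)$, with $\|u_n\|_2^2\to\mu>0$ and $\|u_n\|_\infty\to0$. Then
\[
\limsup_n\frac{\|u_n\|_{\bar p}^{\bar p}}{\|u_n'\|_2^2}\le K^\ho\mu^{2/d},\qquad\lim_n\frac{\|u_n\|_r^r}{\|u_n'\|_2^2}=0\quad\text{for }r>\bar p .
\]
\end{lemma}

\begin{proof}
Along a subsequence on which $\|u_n'\|_2\to0$, the first claim follows from \eqref{two}, since $\theta<1$ for $r=\bar p$ and $\eta$ is arbitrary. Along a subsequence on which $\|u_n'\|_2$ is bounded away from $0$, it follows from $\|u_n\|_{\bar p}\to0$. For the second claim, use $\|u_n\|_r^r\le\|u_n\|_\infty^{r-\bar p}\|u_n\|_{\bar p}^{\bar p}$.
\end{proof}

\subsection{The strict inequality and existence of optimizers}
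When $\theta=1$, the inequality $\|u\|_r\le S_{r,\cG}\|u'\|_2$ extends to $\mathcal D$: apply it to $(|u|-\tau)_+\in H^1(\cG)$ and let $\tau\downarrow0$. So in this case we may use test functions in $\mathcal D$.

\begin{proposition}\label{strict}
If $d\ge2$ and $r$ is admissible, then $S_{r,\cG}>S_r^\ho$.
\end{proposition}

\begin{proof}
If $\theta<1$, the constant $S_{r,\R^d}$ is attained by a positive, smooth and bounded solution $V\in H^1(\R^d)$ of $-\Delta V+V=V^{r-1}$, see \cite{W}. Harnack's inequality and interior estimates, applied to $V/V(y)$ on $B_1(y)$, give $|\partial^\beta V|\le C_\beta V$ for every multi-index $\beta$. If $\theta=1$, the constant is attained by $V(y)=(1+|y|^2)^{1-d/2}$, see \cite{T}.

In both cases $U(y):=V(A^{-1/2}y)$ is an optimizer for \eqref{homGN}. Moreover, Lemma \ref{poisson} applies to $U^r$, to $\partial_iU\partial_jU$ and, if $\theta<1$, to $U^2$.

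The matrix $X'\otimes X'$ is constant on each edge and has rank at most $1$, while its integral $A$ has rank $d\ge2$. So it takes different values on two edges of $\cK$. We can therefore choose a smooth function $\psi$ on $\cK$, compactly supported in the interiors of these two edges, such that
\[
\int_\cK\psi=0,\qquad B:=\int_\cK\psi\,X'\otimes X'\ne0 .
\]
The function $\operatorname{tr}(B\,D^2U)$ is not identically zero. Otherwise the Fourier transform of $\nabla U\in L^2$ would be supported in the null set $\{B\xi\cdot\xi=0\}$. Pick $\zeta\in C_c^\infty(\R^d)$ with $\int\zeta\operatorname{tr}(B\,D^2U)=1$. For a fixed $t>0$ define
\[
u_\eps:=U(\eps X)+t\,\eps^2\,\psi\,\zeta(\eps X).
\]

Let $s=r$, or $s=2$ in the case $\theta<1$. Then
\[
|u_\eps|^s=U^s(\eps X)+st\,\eps^2\psi\,(U^{s-1}\zeta)(\eps X)+R_\eps,
\]
where $R_\eps=O(\eps^4)$ is supported in a set of measure $O(\eps^{-d})$. Since $\int_\cK\psi=0$, Lemma \ref{poisson} yields
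\begin{equation}\label{exp1}
\eps^d\|u_\eps\|_s^s=L\int_{\R^d}U^s+O(\eps^3).
\end{equation}

Next we expand $\|u_\eps'\|_2^2$. We integrate the mixed term by parts on each edge, where $X$ is affine and $\psi$ vanishes near the endpoints. This gives
\begin{align*}
\|u_\eps'\|_2^2={}&\eps^2\int_\cG\big(X'\cdot\nabla U(\eps X)\big)^2-2t\eps^4\int_\cG\psi\,\zeta(\eps X)\,D^2U(\eps X)X'\cdot X'\\
&+t^2\eps^4\int_\cG\big(\psi'\zeta(\eps X)+\eps\psi\,X'\cdot\nabla\zeta(\eps X)\big)^2 .
\end{align*}
By Lemma \ref{poisson} again,
\begin{equation}\label{exp2}
\eps^{d-2}\|u_\eps'\|_2^2=\int_{\R^d}A\nabla U\cdot\nabla U-\eps^2\Big(2t-t^2\int_\cK|\psi'|^2\int_{\R^d}\zeta^2\Big)+O(\eps^3).
\end{equation}
Choose $t$ so small that the bracket is positive. The scaling factors in \eqref{exp1} and \eqref{exp2} cancel in $W_r$. Hence $W_r(u_\eps)=S_r^\ho\big(1+\kappa\eps^2+O(\eps^3)\big)$ for some $\kappa>0$.
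\end{proof}

\begin{proof}[Proof of Theorem \ref{GN}]
Only the attainment remains to be proved. Let $W_r(u_n)\to S_{r,\cG}>S_r^\ho$.

Suppose that $\theta<1$, and normalize $\|u_n\|_2=1$. By \eqref{two}, up to a subsequence $\|u_n'\|_2\to\tau\in(0,\infty)$. Then $\|u_n\|_r$ is bounded away from $0$, and hence so is $\|u_n\|_\infty$. After a translation and up to a subsequence, $u_n\to u\ne0$ weakly and locally uniformly.

Let $a:=\|u\|_2^2$, $b:=\|u'\|_2^2/\tau^2$ and $s:=(1-\theta)a+\theta b\in(0,1]$. We apply the Brezis--Lieb lemma, then the definition of $S_{r,\cG}$ to $u$ and to $u_n-u$, and then Young's inequality. This gives
\[
1\le\big(a^{1-\theta}b^\theta\big)^{r/2}+\big((1-a)^{1-\theta}(1-b)^\theta\big)^{r/2}\le s^{r/2}+(1-s)^{r/2}.
\]
As $r>2$, it follows that $s=1$. So $u_n\to u$ strongly in $H^1(\cG)$, and $u$ is an optimizer.

If $\theta=1$, normalize $\|u_n'\|_2=1$. Proposition \ref{AB}, with $\eta$ small, shows that $\|u_n\|_\infty$ is bounded away from $0$. The sequence is bounded in $\mathcal D$, and the same argument applies with $s=\|u'\|_2^2$.
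\end{proof}

\subsection{The exponent $p=6$}
Theorem \ref{flower} rests on the following estimate.

\begin{lemma}\label{key}
Let $u\in H^1_{\mu_\R}(\cG_\ell)$ satisfy $E_6(u)\le0$. Then $\ell>10^{-4}$, and $\|u'\|_2\le C$ for an absolute constant $C$.
\end{lemma}

\begin{proof}
We may assume $u\ge0$. Let $a$ be the largest value of $u$ at a vertex. If $a=0$, then \eqref{line}, applied on each edge where $u\not\equiv0$, is strict and gives $E_6(u)>0$. So $a>0$.

\emph{Step 1: choice of a level.} For a level $b\ge a$, write
\[
m:=\int_{\{u\le b\}}u^2,\qquad T:=\int_{\{u\le b\}}|u'|^2,\qquad D:=\int_{\{u>b\}}|u'|^2 .
\]
We claim that $b$ can be chosen so that
\begin{equation}\label{b}
b^2\le\tfrac12\sqrt{mT}+\min\big\{m,\,2\sqrt{\ell mT}\big\}.
\end{equation}
Let $N(t)$ be the number of preimages of $t$. By the area formula,
\begin{equation}\label{area}
\int_0^b2tN(t)\,dt=2\int_{\{u\le b\}}u|u'|\le2\sqrt{mT}.
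\end{equation}
Four edge-disjoint infinite paths start from each lattice vertex $\mathrm v$. Hence $N(t)\ge4$ for almost every $t\in(0,u(\mathrm v))$. If $a$ is attained at a lattice vertex, then \eqref{b} holds with $b=a$.

Otherwise $a=u(\mathrm w)$, where $\mathrm w$ is joined by a stem to a lattice vertex $\mathrm v$. Among the three loops at $\mathrm w$, let $\gamma_+$ be one where $u$ has the largest maximum, and $\gamma_-$ one where $u$ has the smallest minimum. Let $\gamma$ be a loop different from both. Set
\[
b:=\max_\gamma u,\qquad c:=\min_\gamma u,\qquad c_0:=\min\{c,u(\mathrm v)\},
\]
so that $c_0\le c\le a\le b$. Every $t\in(c,b)\setminus\{a\}$ is attained twice on $\gamma$. It is also attained twice on $\gamma_+$ if $t>a$, and twice on $\gamma_-$ if $t<a$. Thus $N\ge4$ almost everywhere in $(0,c_0)\cup(c,b)$, and \eqref{area} gives
\[
b^2\le\tfrac12\sqrt{mT}+c^2-c_0^2 .
\]
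Since $\gamma$ has length $1$, we have $c^2\le m$. Moreover, $u$ takes all the values in $(c_0,c)$ on the stem. Therefore
\[
c^2-c_0^2\le2\int_{\text{stem}\,\cap\{u<c\}}u|u'|\le2c\sqrt{\ell T}\le2\sqrt{\ell mT}.
\]
This proves \eqref{b}. In particular $m,T>0$.

\emph{Step 2: comparison with the line.} Since $b\ge a$, every level in $(b,\max u)$ has at least two preimages. Let $2s:=|\{u>b\}|$. Define $h\in H^1(\R)$ by $h=\hat u$ on $[-s,s]$ and $h(x)=be^{-\beta(|x|-s)}$ elsewhere, where $b^2/\beta=\frac{99}{100}m$. By \eqref{PS},
\[
\|h\|_2^2=\mu_\R-\frac m{100},\qquad\|h'\|_2^2\le D+\frac{100}{99}\frac{b^4}m .
\]
Then \eqref{line} and the bound $m^2\le\mu_\R^2=3\pi^2/4$ give
\[
\frac13\int_{\{u>b\}}u^6\le\Big(1-\frac m{100\mu_\R}\Big)D+\frac{100}{99}\frac{b^4}m,\qquad\frac13\int_{\{u\le b\}}u^6\le\frac{b^4m}3\le\frac{\pi^2}4\frac{b^4}m .
\]
Since $\frac{100}{99}+\frac{\pi^2}4<\frac72$, the assumption $E_6(u)\le0$ implies
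\begin{equation}\label{fin}
\frac{mD}{100\mu_\R}+T\le\frac72\,\frac{b^4}m .
\end{equation}
By \eqref{b} and \eqref{fin}, $1\le\frac72(\frac12+2\sqrt\ell)^2$, which is false for $\ell\le10^{-4}$. By \eqref{b} again, the right-hand side of \eqref{fin} is at most $\frac72(\frac12\sqrt T+\sqrt m)^2\le\frac{15}{16}T+Cm$. Hence $T\le Cm\le C$ and $D\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flower}]
Recall from Lemma \ref{level} that $\mu_{6,\cG_\ell}\le\mu_\R$.

(1) By Lemma \ref{key}, $E_6>0$ on $H^1_{\mu_\R}(\cG_\ell)$. The claim follows from Lemma \ref{level}.

(2) Take $f\in H^1(\R^+)$ supported in $[0,1]$, with mass in $(\mu_{\R^+},\mu_\R)$ and $E_6(f)<0$. On one stem put $\ell^{-1/2}f(x/\ell)$, where $x$ is the distance from the loops. Extend this function by a constant on the three loops and by zero elsewhere. The result has negative energy, and its mass is less than $\mu_\R$ for large $\ell$.

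(3) Let $\ell_*:=\inf\{\ell:\mu_{6,\cG_\ell}<\mu_\R\}\in[10^{-4},\infty)$. Dilating the stems identifies $H^1(\cG_\ell)$ with $H^1(\cG_{\ell'})$. It changes $\|u\|_r^r$ and $\|u'\|_2^2$ by factors lying between $\ell/\ell'$ and $\ell'/\ell$. So $\mu_{6,\cG_\ell}$ is continuous in $\ell$, and $\mu_{6,\cG_{\ell_*}}=\mu_\R$.

Choose $\ell_n\to\ell_*$ and functions of mass $\mu_\R$ and negative energy on $\cG_{\ell_n}$. Transport them to functions $u_n$ on $\cG_{\ell_*}$. By Lemma \ref{key}, $\{u_n\}$ is bounded in $H^1$. Moreover,
\[
\|u_n\|_2^2\to\mu_\R,\qquad\liminf_n\frac{\|u_n\|_6^6}{\|u_n'\|_2^2}\ge3,\qquad\limsup_nE_6(u_n)\le0=\cE_6(\mu_\R).
\]
Suppose that $\|u_n\|_\infty\to0$. If $d\ge2$, the above quotient tends to $0$ by Lemma \ref{van}. If $d=1$, its upper limit is at most $K^\ho\mu_\R^2=3/(LA)$, where $A=4$ and $L=7+\ell_*$. Both cases are contradictory, so Lemma \ref{comp} provides a ground state.
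\end{proof}

\begin{remark}
Lemma \ref{key} holds, with the same proof, for the graph made of four half-lines and one stem with three loops. So the equality $\mu_{6,\cG}=\mu_\R$ also occurs among the graphs with finitely many edges, no terminal point and no cycle covering which are considered in \cite{AST17}.
\end{remark}

\section{The focusing case}\label{sec:foc}

\begin{proof}[Proof of Theorem \ref{main} for $\alpha\ge0$]
Let $(s,\beta):=(q,\alpha)$ if $\alpha>0$, and $(s,\beta):=(p,1)$ if $\alpha=0$. If $s<\bar p$, then $\mu_*=0$ by Lemma \ref{level}(b). If $s\ge\bar p$, then \eqref{inter} shows that $E>0$ on $H^1_\mu(\cG)$ for small $\mu$, so $\mu_*>0$.

Lemmas \ref{bound}, \ref{level} and \ref{comp} decide whether $\mu\in\cM$ for every $\mu\ne\mu_*$, in agreement with the statement; the number $\bar\alpha$ is constructed in Section \ref{sec:def}. It remains to prove that $\mu_*\in\cM$ when $s\ge\bar p$ and either $p<6$ or $\mu_*<\tmu$.

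Choose $u_n$ with $\|u_n\|_2^2\downarrow\mu_*$ and $E(u_n)<0=\cE(\mu_*)$. The sequence is bounded by Lemma \ref{bound}. By Lemma \ref{comp}, it suffices to exclude that $\|u_n\|_\infty\to0$. If this happened, then $E(u_n)<0$ would give
\[
1\le\frac{2\beta}s\,\liminf_n\frac{\|u_n\|_s^s}{\|u_n'\|_2^2}.
\]
By Lemma \ref{van}, this is impossible for $s>\bar p$. For $s=\bar p$ it yields
\begin{equation}\label{c1}
1\le\frac{2\beta}s\,K^\ho\mu_*^{2/d}.
\end{equation}
On the other hand, $0\le E(u)\le\frac12\|u'\|_2^2-\frac\beta s\|u\|_s^s$ for every $u\in H^1_{\mu_*}(\cG)$. Therefore
\begin{equation}\label{c2}
\frac{2\beta}s\,K_{\bar p,\cG}\,\mu_*^{2/d}\le1 .
\end{equation}
Together, \eqref{c1} and \eqref{c2} give $K_{\bar p,\cG}\le K^\ho$. For $d\ge2$ this contradicts Theorem \ref{GN}.

For $d=1$ we have $s=\bar p=6$, so $\alpha=0$ and $\mu_{6,\cG}=\mu_*<\tmu\le\mu_\R$. That is, $K_{6,\cG}>K_{6,\R}$. Since $X$ induces a map of $\cK$ onto $\R/\Z$, we have $LA\ge(\int_\cK|X'|)^2\ge1$. Hence $K^\ho=K_{6,\R}/(LA)<K_{6,\cG}$, again a contradiction.
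\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The first inequality is a restatement of $K_{\bar p,\cG}>K^\ho$, because $K_{\bar p,\R^d}=\frac{\bar p}2\|Q\|_2^{-4/d}$ by \cite{W}. For the second, Theorem \ref{main} gives $u$ of mass $\mu_{q,\cG}$ with $E_q(u)=0$. The function $v:=\alpha^{-1/(q-2)}u$ satisfies $E(v)=-\frac1p\|v\|_p^p<0$. So its mass is larger than $\mu_*$.
\end{proof}

\section{The defocusing case}\label{sec:def}

Here we follow the ideas of \cite[Section 5]{SV}.

\begin{proof}[Proof of Theorem \ref{main} for $\alpha<0$]
The function $\frac1p|t|^p+\frac\alpha q|t|^q$ is nonpositive for $|t|\le t_\alpha:=(p|\alpha|/q)^{1/(p-q)}$. Hence it is bounded above by $Ct^6$ on $\R$, and \eqref{1d} gives $\mu_*>0$. Moreover,
\begin{equation}\label{sup}
u\ne0\ \text{ and }\ E(u)\le0\quad\Longrightarrow\quad\|u\|_\infty>t_\alpha .
\end{equation}
Suppose that $p<6$ or $\mu_*<\tmu$, and choose $u_n$ with $\|u_n\|_2^2\downarrow\mu_*$ and $E(u_n)<0$. By \eqref{sup} and Lemmas \ref{bound} and \ref{comp}, we get $\mu_*\in\cM$. Together with Lemmas \ref{level} and \ref{comp}, this proves (1). It also proves that $\cM=[\mu_*,\tmu]$ when $p=6$ and $\mu_*<\tmu$.

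Let now $p=6$, and set
\[
\bar\alpha:=\inf\big(\{0\}\cup\{\alpha\le0:\cE_{6,q,\alpha}(\tmu)<0\}\big).
\]
The energy is continuous and decreasing in $\alpha$. So $\bar\alpha<0$ if and only if $\cE_6(\tmu)<0$, that is, if and only if $\mu_{6,\cG}<\tmu$. For $\bar\alpha<\alpha\le0$ we have $\mu_*<\tmu$, a case already treated.

Suppose that $\bar\alpha<0$. Take negative numbers $\alpha_n\downarrow\bar\alpha$ and $u_n\in H^1_{\tmu}(\cG)$ with $E_{6,q,\alpha_n}(u_n)<0$. By \eqref{sup}, $\|u_n\|_\infty>t_{\alpha_1}$. By \eqref{1d} and $E_6(u_n)<0$,
\[
\|u_n\|_\infty^4\le4\tmu\|u_n'\|_2^2\le\tfrac43\tmu\|u_n\|_6^6\le\tfrac43\tmu\|u_n\|_\infty^{6-q}\|u_n\|_q^q .
\]
Thus $\|u_n\|_q^q\ge\kappa$ for some $\kappa>0$, and
\[
\cE_6(\tmu)\le E_6(u_n)\le-\frac\kappa q|\alpha_n| .
\]
By Lemma \ref{bound}(b), $\bar\alpha$ is finite and $\{u_n\}$ is bounded. By continuity in $\alpha$ we have $\cE_{6,q,\bar\alpha}(\tmu)=0$, while $\limsup_nE_{6,q,\bar\alpha}(u_n)\le0$. Lemma \ref{comp} then shows that, for $\alpha=\bar\alpha$, we have $\mu_*=\tmu$ and $\cM=\{\tmu\}$.

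Finally, whether $\bar\alpha$ is negative or zero, $\cE_{6,q,\bar\alpha}(\mu)=0$ for every $\mu\le\tmu$. If $\alpha<\bar\alpha$, then $E_{6,q,\alpha}(u)>E_{6,q,\bar\alpha}(u)\ge0$ on $H^1_\mu(\cG)$ for all such $\mu$. By Lemma \ref{level}, $\cM=\emptyset$.
\end{proof}

\end{document}
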